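\documentclass[aps,prd,onecolumn,nofootinbib,amssymb]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Ke}{\mathcal{K}}
\newcommand{\De}{\mathcal{D}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\PT}{\mathcal{P}_T}
\allowdisplaybreaks[4]

\begin{document}

\title{Exact Propagation Speeds and the Maximal Blue Tensor Tilt\\
in String Corrected $f(R,\phi,X)$ Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study inflation in $f(R,\phi,X)$ gravity with $f_{RR}\neq0$, in the
presence of Gauss-Bonnet, kinetic coupling or any other generalized
Galileon corrections, and for any number of scalar fields. These theories
are often analyzed with a single sound speed, although they propagate at
least two scalar modes. We show that the true scalar speeds obey the sum
rule $\sum_iw_ic_i^2=(4-c_T^2)/3$, with non-negative weights of unit sum,
and for one scalar field we obtain both speeds in closed form. Some mode is
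superluminal unless $c_T=1$ and a second condition on the couplings holds.
We then prove, without the slow-roll approximation, that the speeds limit
the growth of the logarithmically averaged primordial tensor spectrum. For
luminal gravitational waves and scalar speeds between $c_-$ and $c_+$, the
largest tilt that can be sustained is
$1-[1+\frac34(1-c_+^{-2})(c_-^{-2}-1)]^{-1/2}$. This is smaller than unity
and it vanishes in the absence of superluminal propagation. We give the
corresponding exponent for general $c_T$, and we construct exact solutions,
free of ghost and gradient instabilities, which attain it.
\end{abstract}

\maketitle

\section{Introduction}

The primordial tensor perturbations are now constrained on scales that lie
about nine decades apart, by the Cosmic Microwave Background (CMB)
\cite{Planck} and by pulsar timing arrays \cite{NANOGrav}. If the NANOGrav
signal has an inflationary origin, the tensor spectrum must rise by many
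orders of magnitude between these scales, and a power-law fit gives
$n_T\simeq1.8\pm0.3$ \cite{Vagnozzi}. A canonical scalar field in Einstein
gravity cannot produce this rise, so it is important to know how blue the
spectrum can be in modified gravity.

A broad framework for this question is presented in the review of Odintsov,
Oikonomou, Giannakoudi, Fronimos and Lymperiadou \cite{Review}. It consists
of $f(R,\phi,X)$ gravity together with string motivated corrections, namely
the Gauss-Bonnet coupling, the kinetic coupling to the Einstein tensor and
the cubic Galileon. The perturbations are described there with the formulas
of Hwang and Noh \cite{HN}, which contain one scalar speed $c_S$ and one
tensor speed $c_T$. Viable models are required to satisfy $0<c_S,c_T\le1$,
and the possibility of a blue tilt is examined model by model with
slow-roll indices.

When $f$ is nonlinear in $R$ there is an additional scalar mode, the
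scalaron, and one sound speed is not enough. This was already noted in
Ref.~\cite{HN}. De Felice and Suyama \cite{DS} derived the two-mode
dispersion relation of $f(R,\mathcal{G},\phi)$ gravity with a canonical
scalar, and for that case their Eq.~(37) implies that the speed of light
lies between the two scalar speeds. The quadratic action of the generalized
multi-Galileon theory, on which we shall rely, was obtained by Kobayashi,
Tanahashi and Yamaguchi \cite{KTY}. Latosh \cite{Latosh} embedded $R^2$
gravity with a kinetic coupling in that theory and evaluated the speeds
numerically. Superluminality caused by an extra minimally coupled scalar
was found in Ref.~\cite{MRV}, but that effect requires terms beyond
Horndeski theory. As for the tensor spectrum, Galileon terms allow a stable
blue tilt \cite{KYY,MK}, and Tahara and Kobayashi \cite{TK} found a cubic
Horndeski model in which the power-law solutions are stable only for
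$n_T<1$. To our knowledge, no model-independent relation between the
attainable tilt and the propagation speeds has been given.

In this work we derive such a relation and we show that it is optimal. We
first prove that in all these theories the scalar speeds satisfy the sum
rule (\ref{sumrule}), which involves only $c_T$. For one scalar field, the
single speed of Ref.~\cite{Review} is replaced by the two exact speeds
(\ref{cpm}). Our main result is the bound (\ref{main}) on the tensor
spectrum, which does not assume slow-roll or power-law evolution. For
GW170817-compatible models, that is for $c_T=1$, its exponent is
\begin{equation}\label{intro}
n_T^{\rm max}=1-\left[1+\frac34\left(1-\frac1{c_+^2}\right)
\left(\frac1{c_-^2}-1\right)\right]^{-1/2},
\end{equation}
where $c_+$ and $c_-$ are the largest and the smallest scalar speeds. The
reason is that the terms which stabilize a growing tensor amplitude also
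mix the scalar field with the scalaron, and this mixing splits the speeds.

The paper is organized as follows. In section II we present the theory and
the results that we take from Ref.~\cite{KTY}. In section III we calculate
the scalar speeds and we discuss some examples. In section IV we prove the
bound on the tensor spectrum, and in section V we construct the models
which saturate it. Section VI is devoted to the energy spectrum of the
gravitational waves, and section VII contains the conclusions.

\section{Perturbations of String Corrected $f(R,\phi,X)$ Gravity}

We use reduced Planck units and we consider the action
\begin{equation}\label{action}
\mathcal{S}=\int d^4x\sqrt{-g}\left(\frac12f(R,\phi^a,X^{ab})
+\mathcal{L}^{(c)}\right),\qquad f_{RR}\neq0\, ,
\end{equation}
where $a,b=1,\dots,N$ and
$X^{ab}=-\frac12\nabla_\mu\phi^a\nabla^\mu\phi^b$. The sign of $X$ is
opposite to that of Ref.~\cite{Review}. The correction $\mathcal{L}^{(c)}$
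is any generalized multi-Galileon Lagrangian of the fields $\phi^a$, as
defined in Eq.~(7) of Ref.~\cite{KTY}. For $N=1$ it is the general
Horndeski Lagrangian with functions $G_2,\dots,G_5$, so it includes the
three string corrections mentioned above.

A Legendre transformation with respect to $R$ replaces $f/2$ by
\begin{equation}\label{legendre}
\frac12FR+P(F,\phi^a,X^{ab})\, ,\qquad F=f_R\, ,\qquad P=\frac12(f-Rf_R)\, .
\end{equation}
The theory is then a multi-Galileon theory of the $N+1$ fields
$\phi^I=(F,\phi^a)$. The field $F$ enters only through the term $F/2$ in
$G_4$ and, without derivatives, through the term $P$ in $G_2$.

The background is a flat Friedmann-Robertson-Walker solution with scale
factor $a$ and Hubble rate $H$. The quadratic actions for the tensor modes
and for the field perturbations in the spatially flat gauge are \cite{KTY}
\begin{align}
\mathcal{S}_T&=\frac18\int dt\,d^3x\,a^3Q_t\left[\dot h_{ij}^2
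-\frac{c_T^2}{a^2}(\partial_kh_{ij})^2\right],\label{ST}\\
\mathcal{S}_S&=\frac12\int dt\,d^3x\,a^3\left[
\Ke_{IJ}\delta\dot\phi^I\delta\dot\phi^J
-\frac{\De_{IJ}}{a^2}\partial_i\delta\phi^I\partial_i\delta\phi^J+\dots\right],
\end{align}
where the omitted terms have fewer than two derivatives. Our $Q_t$ and
$Q_tc_T^2$ are the functions $\mathcal{G}_T$ and $\mathcal{F}_T$ of
Ref.~\cite{KTY}. We call the background stable if $Q_t>0$, $c_T^2>0$ and
both $\Ke$ and $\De$ are positive definite. The squared scalar speeds
$c_i^2$ are the roots of $\det(\De-c^2\Ke)=0$.

Let us state the properties of these matrices that we shall need. They are
built from two vectors $\mathcal{B}_I$, $\mathcal{J}_I$ and two symmetric
matrices $\mathcal{A}_{IJ}$, $\mathcal{C}_{IJ}$, which are given in terms
of the Lagrangian by Eqs.~(18), (21), (32) and (33) of Ref.~\cite{KTY}.
We denote the background velocity by $v^I=\dot\phi^I$, we write
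$\Ke(\bm x,\bm y)=\Ke_{IJ}x^Iy^J$, and we define
\begin{equation}\label{defs}
b=\mathcal{B}_Iv^I,\qquad \Theta=HQ_t+\frac b2\, ,\qquad
\mathcal{A}=\mathcal{A}_{IJ}v^Iv^J .
\end{equation}
Then Eqs.~(23), (36), (37), (41), (42) and (56) of Ref.~\cite{KTY} give
\begin{align}
\Ke(\bm x,\bm y)&=\mathcal{A}_{IJ}\tilde x^I\tilde y^J
+\frac{3H^2Q_t}{2\Theta^2}(\mathcal{B}_Ix^I)(\mathcal{B}_Jy^J)\, ,\qquad
\tilde{\bm x}=\bm x-\frac{\mathcal{B}_Ix^I}{2\Theta}\,\bm v\, ,\label{K}\\
\De_{IJ}&=\mathcal{C}_{IJ}-\frac{\mathcal{J}_{(I}\mathcal{B}_{J)}}{\Theta}
+\frac1a\frac d{dt}\left(\frac{a\mathcal{B}_I\mathcal{B}_J}{2\Theta}\right),
\label{D}\\
\De(\bm v,\bm v)&=2H^2\left[\frac1a\frac d{dt}
\left(\frac{aQ_t^2}{\Theta}\right)-Q_tc_T^2\right],\label{Dvv}\\
0&=\mathcal{J}_Iv^I+\mathcal{B}_I\dot v^I+2Q_t\dot H\, ,\label{ray}
\end{align}
where we completed the square in Eq.~(\ref{K}). Because of the way in which
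$F$ enters the action, the components with an index $F$ are
\begin{equation}\label{Fcomp}
\mathcal{B}_F=2G_{4,F}=1\, ,\qquad \mathcal{J}_F=-2HG_{4,F}=-H\, ,\qquad
\mathcal{A}_{FI}=\mathcal{C}_{FI}=0\, .
\end{equation}
The remaining components will not be needed for the general results. We
assume throughout that the background is smooth and stable, and that $H$
and $\Theta$ vanish at most at isolated instants. The scalar speeds are
evaluated away from these instants.

\section{The Propagation Speeds of the Scalar Modes}

\subsection{A Sum Rule}

Let $\bm e_F$ be the vector whose only nonzero component is $e_F^F=1$. It
is convenient to introduce
\begin{equation}
\bm e=\bm e_F+\frac{\bm v}{2HQ_t}\, ,\qquad
\bm u=\frac{\Theta}{HQ_t}\,\bm v\, .
\end{equation}
We have $\mathcal{B}_Ie^I=\Theta/(HQ_t)$ and
$\mathcal{B}_Iu^I=b\Theta/(HQ_t)$, so $\tilde{\bm e}=\bm e_F$ and
$\tilde{\bm u}=\bm v$. Equations (\ref{K}) and (\ref{Fcomp}) then yield
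\begin{equation}\label{Kgram}
\Ke(\bm e,\bm e)=\frac3{2Q_t}\, ,\qquad
\Ke(\bm e,\bm u)=\frac{3b}{2Q_t}\, ,\qquad
\Ke(\bm u,\bm u)=\mathcal{A}+\frac{3b^2}{2Q_t}\, .
\end{equation}
For the gradient matrix, Eqs.~(\ref{D}), (\ref{Dvv}) and (\ref{Fcomp}) give
\begin{align}
\De(\bm e_F,\bm e_F)&=\frac{3H}{2\Theta}-\frac{\dot\Theta}{2\Theta^2}\, ,\\
\De(\bm e_F,\bm v)&=\frac{2Hb+\dot{\mathcal{B}}_Iv^I-\mathcal{J}_Iv^I}{2\Theta}
-\frac{b\dot\Theta}{2\Theta^2}
=\frac{H(b-\dot Q_t)}{\Theta}+\frac{HQ_t\dot\Theta}{\Theta^2}\, ,\\
\De(\bm v,\bm v)&=2H^2Q_t\left[\frac{HQ_t+2\dot Q_t}{\Theta}
-\frac{Q_t\dot\Theta}{\Theta^2}-c_T^2\right].\label{Dvv2}
\end{align}
In the second line we used
$\dot{\mathcal{B}}_Iv^I-\mathcal{J}_Iv^I=\dot b+2Q_t\dot H
=2\dot\Theta-2H\dot Q_t$, which follows from Eqs.~(\ref{ray}) and
(\ref{defs}). The terms with $\dot\Theta$ cancel when one argument is
$\bm e$,
\begin{equation}
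\De(\bm e,\bm e_F)=\frac{3HQ_t+b-\dot Q_t}{2Q_t\Theta}\, ,\qquad
\De(\bm e,\bm v)=\frac{H(HQ_t+b+\dot Q_t)}{\Theta}-Hc_T^2\, .
\end{equation}
Combining these two expressions and using $4HQ_t+2b=4\Theta$, we find
\begin{equation}\label{Dgram}
\De(\bm e,\bm e)=\frac{4-c_T^2}{2Q_t}\, ,\qquad
\De(\bm e,\bm u)=\frac{HQ_t+b+\dot Q_t-\Theta c_T^2}{Q_t}\, .
\end{equation}

Now choose a basis which is orthonormal for $\Ke$ and in which
$\De={\rm diag}(c_i^2)$. Let $w_i$ be the squared components of the unit
vector $\hat{\bm e}=\sqrt{2Q_t/3}\,\bm e$ in this basis. We obtain the sum
rule
\begin{equation}\label{sumrule}
\sum_iw_ic_i^2=c_F^2\equiv\frac{4-c_T^2}{3}\, ,\qquad
w_i\ge0\, ,\qquad\sum_iw_i=1\, .
\end{equation}
In particular, the fastest scalar mode satisfies $3c_+^2+c_T^2\ge4$, for
every $f$, every $\mathcal{L}^{(c)}$ and any number of fields.

The vector $\bm u_\perp=\bm u-b\bm e$ is orthogonal to $\bm e$ with respect
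to $\Ke$, and Eqs.~(\ref{Kgram}) and (\ref{Dgram}) give
\begin{equation}\label{mu}
\Ke(\bm u_\perp,\bm u_\perp)=\mathcal{A}\, ,\qquad
\De(\bm e,\bm u_\perp)=\frac{\mu}{Q_t}\, ,\qquad
\mu\equiv\dot Q_t-b+HQ_t(1-c_T^2)\, .
\end{equation}
Suppose that at some instant no mode is superluminal. The sum rule then
forces $c_T=1$. The form $\Ke-\De$ is positive semidefinite and vanishes on
$(\bm e,\bm e)$, so it vanishes also on $(\bm e,\bm u_\perp)$. Therefore
\emph{some mode is superluminal unless both $c_T=1$ and $\mu=0$}.

\subsection{The Two Speeds for a Single Scalar Field}

For $N=1$ and $\dot\phi\neq0$, the vectors $\bm e$ and $\bm u_\perp$ form a
basis. From Eq.~(\ref{Dvv2}) we have
$\De(\bm u,\bm u)=2H\Theta-2\dot\Theta+(4\Theta\dot Q_t-2\Theta^2c_T^2)/Q_t$,
and the remaining matrix element is
\begin{equation}\label{cphi}
\mathcal{A}c_\phi^2\equiv\De(\bm u_\perp,\bm u_\perp)
=\De(\bm u,\bm u)-\frac{2b\mu}{Q_t}-\frac{b^2(4-c_T^2)}{2Q_t}
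=-2Q_t\dot H-\dot b+Hb+2H\mu\, .
\end{equation}
In the normalized basis, $\De$ has diagonal entries $c_F^2$ and $c_\phi^2$
and an off-diagonal entry $\pm m$. The two speeds are thus
\begin{equation}\label{cpm}
c_\pm^2=\frac{c_F^2+c_\phi^2}{2}\pm
\sqrt{\frac{(c_F^2-c_\phi^2)^2}{4}+m^2}\, ,\qquad
m^2=\frac{2\mu^2}{3Q_t\mathcal{A}}\, .
\end{equation}
In this case no mode is superluminal if and only if $c_T=1$, $\mu=0$ and
$c_\phi\le1$.

Let us compare with the single-mode description. The quotient of the two
forms along the background velocity is
\begin{equation}\label{HN}
\frac{\De(\bm v,\bm v)}{\Ke(\bm v,\bm v)}
=1+\frac{\mathcal{A}(c_\phi^2-1)+2b\mu/Q_t+b^2(1-c_T^2)/(2Q_t)}
{\mathcal{A}+3b^2/(2Q_t)}\, .
\end{equation}
This is the expression for $c_S^2$ in Refs.~\cite{HN,Review}, with the
correspondence $b=\dot F+Q_a$, $\mathcal{A}=\omega\dot\phi^2+Q_c$,
$Q_d=\mathcal{A}(c_\phi^2-1)$, $Q_e=4\mu$ and $Q_f=2Q_t(1-c_T^2)$. For
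$f_{RR}\neq0$ it is only a weighted mean of $c_-^2$ and $c_+^2$, so the
condition $c_S\le1$ does not ensure subluminal propagation.

\subsection{Examples}

For $f(R,\phi,X)$ gravity without corrections we have $Q_t=F$, $b=\dot F$,
$c_T=1$ and $\mu=0$. Also $\mathcal{A}=2X(P_X+2XP_{XX})$, while
Eqs.~(\ref{cphi}) and (\ref{ray}) give $\mathcal{A}c_\phi^2=2XP_X$. The
derivatives of $P$ are taken at fixed $F$, so one mode is exactly luminal
and the other has
\begin{equation}
c_\phi^2=\frac{f_X}{f_X+2X\left(f_{XX}-f_{RX}^2/f_{RR}\right)}\, .
\end{equation}

The contributions of the three string corrections are additive, and they
are listed in Table~\ref{tab}. The kinetic coupling alone or the Galileon
term alone produces a superluminal mode whenever $\xi\dot\phi\neq0$, and
the Gauss-Bonnet term alone does so whenever $\dot\xi\dot H\neq0$. This is
true for either sign of the coupling and for every $f$ with $f_{RR}\neq0$.

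\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$\mathcal{L}^{(c)}$&$Q_t-F$&$Q_t(1-c_T^2)$&$b-\dot F$&$\mu$\\ \hline
$-\xi(\phi)\mathcal{G}$&$-8H\dot\xi$&$8(\ddot\xi-H\dot\xi)$&
$-8H^2\dot\xi$&$-8\dot H\dot\xi$\\ \hline
$-\xi(\phi)G^{\mu\nu}\nabla_\mu\phi\nabla_\nu\phi$&$\xi\dot\phi^2$&
$2\xi\dot\phi^2$&$4H\xi\dot\phi^2$&
$\frac{d}{dt}(\xi\dot\phi^2)-2H\xi\dot\phi^2$\\ \hline
$-\xi(\phi)(\nabla\phi)^2\Box\phi$&$0$&$0$&$2\xi\dot\phi^3$&
$-2\xi\dot\phi^3$\\ \hline
\end{tabular}
\caption{Contributions of the string corrections to the quantities which
determine the propagation speeds.}
\label{tab}
\end{table}

As a specific case, consider $f(R,\phi)$ gravity with a canonical scalar
and a Gauss-Bonnet coupling. Then $\mathcal{A}=\dot\phi^2$ and $c_\phi=1$,
so
\begin{equation}
(c_+^2-1)(1-c_-^2)=m^2=\frac{128\,\xi_{,\phi}^2\dot H^2}{3Q_t}\, .
\end{equation}
This agrees, including the coefficient, with the corresponding limit of
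Eq.~(37) of Ref.~\cite{DS}, which was derived in a different gauge. The
constraint $\ddot\xi=H\dot\xi$ makes the tensor modes luminal, but it
leaves $c_\pm^2=1\pm m$. The splitting can be very small. For the kinetic
axion Gauss-Bonnet model of Ref.~\cite{Review} one has $\xi_{,\phi}=10^5$,
$\dot H\simeq-M^2/6$ with $M=1.25\times10^{-5}$, and $Q_t\simeq80$ at
horizon crossing, so $m\simeq2\times10^{-6}$.

\section{The Maximal Blue Tilt of the Primordial Tensor Spectrum}

\subsection{A Constraint on the Background Evolution}

We return to an arbitrary number of fields. From now on a prime denotes the
derivative with respect to the conformal time $\tau$, and we define
\begin{equation}
z=a\sqrt{Q_t}\, ,\qquad \Hc=\frac{z'}{z}=aH\left(1+\frac{a_M}{2}\right),
\qquad\theta=\frac{a\Theta}{Q_t}\, ,
\end{equation}
where $a_M=\dot Q_t/(HQ_t)$ is the running of the Planck mass. In Einstein
gravity $\Hc=\theta=aH$. In terms of $\hat{\bm u}=a\bm u/\sqrt{2Q_t}$,
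Eqs.~(\ref{Dvv}), (\ref{Kgram}) and (\ref{Dgram}) become
\begin{align}
\Ke(\hat{\bm e},\hat{\bm u})&=\sqrt3\,(\theta-aH)\, ,&
\Ke(\hat{\bm u},\hat{\bm u})&=\frac{a^2\mathcal{A}}{2Q_t}+3(\theta-aH)^2,
\label{hatK}\\
(\De-\Ke)(\hat{\bm e},\hat{\bm u})&=\frac{2\Hc-(1+c_T^2)\theta}{\sqrt3}\, ,&
\De(\hat{\bm u},\hat{\bm u})&=2\Hc\theta-\theta'-c_T^2\theta^2 .
\label{hatD}
\end{align}
The positivity of $\De(\hat{\bm u},\hat{\bm u})$ is the inequality behind
the no-go theorems for non-singular cosmologies \cite{LMR,Kob,AK}. The
scalaron allows us to strengthen it. In the basis which diagonalizes $\De$,
the Cauchy-Schwarz inequality gives
\begin{equation}
\Big[\sum_i(c_i^2-1)\hat e_i\hat u_i\Big]^2\le
\sum_iw_i\frac{(c_i^2-1)^2}{c_i^2}\,\sum_jc_j^2\hat u_j^2\, ,
\end{equation}
and with Eq.~(\ref{hatD}) this reads
\begin{equation}\label{riccati}
\left(\Hc-\frac{1+c_T^2}{2}\,\theta\right)^2\le
\sigma\left(2\Hc\theta-\theta'-c_T^2\theta^2\right),\qquad
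\sigma=\frac34\sum_iw_i\left(c_i-\frac1{c_i}\right)^2 .
\end{equation}
The weights can be eliminated. For $c_-^2\le x\le c_+^2$, convexity gives
$1/x\le(c_+^2+c_-^2-x)/(c_+^2c_-^2)$, with equality at the endpoints.
Applying this to each $c_i^2$ and using the sum rule, we get
\begin{equation}\label{sigma}
\sigma\le\frac{3(c_+^2-1)(1-c_-^2)+(1-c_T^2)(c_+^2c_-^2-1)}{4c_+^2c_-^2}\, ,
\end{equation}
which is an equality for $N=1$.

Let $\sigma_0$ be a constant with $\sigma\le\sigma_0$ on the time interval
of interest. Equation (\ref{riccati}) remains true with $\sigma_0$ in place
of $\sigma$, and by continuity it then holds also at the zeros of $H$ and
$\Theta$. We define
\begin{equation}\label{nu}
\rho=\sqrt{\frac{(1+c_T^2)^2}{4}+\sigma_0c_T^2}\, ,\qquad
\nu(c_T,\sigma_0)=1-\frac{2c_T^2}{2\rho+1-c_T^2}<1\, .
\end{equation}
For $\sigma_0>0$, a comparison of the coefficients of $\Hc^2$, $\Hc\theta$
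and $\theta^2$ verifies the identity
\begin{equation}\label{square}
2\Hc\theta-c_T^2\theta^2-\frac1{\sigma_0}
\left(\Hc-\frac{1+c_T^2}{2}\,\theta\right)^2
=\frac{\Hc\theta}{1-\nu/2}-\frac{(\Hc-\rho\theta)^2}{\sigma_0}\, .
\end{equation}
By Eq.~(\ref{riccati}) the left-hand side is at least $\theta'$. Hence
\begin{equation}\label{growth}
\theta'\le\frac{\Hc\theta}{1-\nu/2}\, ,
\end{equation}
and the case $\sigma_0=0$ follows by taking the limit.

\subsection{The Bound on the Tensor Spectrum}

If the tensor amplitude were given by $\theta/z$ at horizon crossing,
Eq.~(\ref{growth}) would say that the tilt is at most $\nu$. However, the
modes respond to $\Hc$, which may oscillate and differ greatly from
$\theta$, so we must work with the mode equation itself.

We consider an interval $[\tau_1,\tau_2]$, and we use the subscripts $1$
and $2$ for the values at its ends. Besides stability and
$\sigma\le\sigma_0$, we assume that
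\begin{equation}\label{hyp}
\Hc\ge0\, ,\qquad c_{\min}\le c_T\le c_{\max}\, ,\qquad
\left|\frac{c_T'}{c_T}\right|\le2\gamma\Hc\, ,\qquad\theta_2>0\, ,
\end{equation}
with constants $c_{\min}>0$ and $0\le\gamma\le1$. The first condition says
that the tensor modes see an expanding Universe. The last one holds if the
evolution ends in an expanding phase with $\Theta\simeq HQ_t$, as in
Einstein gravity. For GW170817-compatible models,
$c_{\min}=c_{\max}=1$ and $\gamma=0$. We set
\begin{equation}\label{consts}
n=\max_{[\tau_1,\tau_2]}\nu(c_T,\sigma_0)\, ,\qquad
L=\sigma_0+\frac{1+c_{\max}^2}{2}\, ,\qquad
k_1=\frac{(1+\gamma)^2L\,\theta_1}{c_{\min}}\, .
\end{equation}
The logarithmic average of a positive function $S(k)$ around the wavenumber
$q$ is defined by
\begin{equation}\label{avg}
\ln\langle S\rangle_q=\frac2\pi\int_0^\infty\frac{q\,dk}{k^2+q^2}\,\ln S(k)\, .
\end{equation}
The weight is symmetric in $\ln(k/q)$ and a few e-folds wide, so
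$\langle k^s\rangle_q=q^s$ for every $s$. Finally, let $N_k$ be the mean
number of gravitons per mode at $\tau_1$, relative to the instantaneous
vacuum. \emph{We shall prove that for every $q$ with
$k_1\le q\le k_1\theta_2/\theta_1$, the tensor power spectrum at $\tau_2$
satisfies}
\begin{equation}\label{main}
\langle\PT\rangle_q\le\frac{16\,\mathrm{e}^{2-n}}{\pi^2}\,
\langle1+2N_k\rangle_q\,\frac{k_1^2}{c_{\min}z_1^2}
\left(\frac q{k_1}\right)^{n}.
\end{equation}
Since $k_1\ge\theta_1$, this range reaches at least the scale $\theta_2$,
which is the final horizon scale when $\Theta\simeq HQ_t$. The state
dependent factor tends to unity at large $q$ for the usual initial
conditions. For example, a de Sitter phase with constant $Q_t$ and $c_T=1$
before $\tau_1$ gives, in the Bunch-Davies state,
$\langle1+2N_k\rangle_q=[1+\Hc_1/(\sqrt2q)]^2$.

We begin with the background. The positivity of
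$\De(\hat{\bm u},\hat{\bm u})$ implies $(\theta/z^2)'\le0$, and since
$\theta_2>0$ we have $\theta>0$ on the whole interval. Put $p=1-n/2>1/2$.
Equation (\ref{growth}) gives $\theta'\le\Hc\theta/p$, and thus
\begin{equation}\label{thetabar}
\theta\le\bar\theta\equiv\theta_1\left(\frac z{z_1}\right)^{1/p}.
\end{equation}
Expanding the square in Eq.~(\ref{riccati}) and dropping the terms in
$\theta^2$, we also have $\Hc^2\le2L\Hc\theta-\sigma_0\theta'$. We
integrate this, using $\Hc\bar\theta=p\bar\theta'$, $\theta>0$ and
$2Lp\ge\sigma_0$, and we find
\begin{equation}\label{L2}
\int_{\tau_1}^{\tau}\Hc^2d\tau\le2Lp\,(\bar\theta-\theta_1)
+\sigma_0\theta_1\le2Lp\,\bar\theta(\tau)\, .
\end{equation}
By Eq.~(\ref{thetabar}), $q$ lies between $k_1$ and
$k_1(z_2/z_1)^{1/p}$. There is therefore a time
$\tau_*\in[\tau_1,\tau_2]$ at which $z_*=z_1(q/k_1)^p$.

Next we remove $c_T$ from the mode equation, as in Ref.~\cite{CGNV}, by
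setting $d\eta=c_Td\tau$ and $Z=z\sqrt{c_T}$. The action (\ref{ST}) gives
\begin{equation}\label{mode}
h_{\eta\eta}+2gh_\eta+k^2h=0\, ,\qquad
g=\frac{Z_\eta}{Z}=\frac1{c_T}\left(\Hc+\frac{c_T'}{2c_T}\right).
\end{equation}
The assumptions (\ref{hyp}) imply $0\le g\le(1+\gamma)\Hc/c_T$, so
Eq.~(\ref{L2}) and the choice of $\tau_*$ yield
\begin{equation}\label{g2}
\int_{\eta_1}^{\eta_*}g^2d\eta\le
\frac{2(1+\gamma)^2Lp}{c_{\min}}\,\bar\theta(\tau_*)=2pq\, .
\end{equation}
We normalize $h$ so that $\PT=|h|^2$, and we introduce
$E=|h|^2+|h_\eta|^2/k^2$. The estimates below are inequalities between
quadratic forms in the initial data, so they apply also to expectation
values. The quantity $E$ is proportional to the energy of the mode, and in
the instantaneous vacuum each of its two terms equals $2k^2/(\pi^2Z^2)$.
Therefore
\begin{equation}\label{E}
E(\eta_1)=\frac{4k^2(1+2N_k)}{\pi^2Z_1^2}\, ,\qquad
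E_\eta=-\frac{4g|h_\eta|^2}{k^2}\le0\, .
\end{equation}

The variables $\psi_\pm=\frac12Z(h\pm ih_\eta/k)$ satisfy
$\partial_\eta\psi_\pm=\mp ik\psi_\pm+g\psi_\mp$ and
$Z^2E=2(|\psi_+|^2+|\psi_-|^2)$. The solution which starts from $(1,0)$ is
$\mathrm{e}^{-ik(\eta-\eta_1)}(\alpha,\beta)$, where
\begin{equation}\label{ab}
\alpha_\eta=g\beta\, ,\qquad\beta_\eta=2ik\beta+g\alpha\, ,\qquad
\alpha(\eta_1)=1\, ,\quad\beta(\eta_1)=0\, .
\end{equation}
These functions are entire in $k$, and
$(|\alpha|^2-|\beta|^2)_\eta=4\,{\rm Im}\,k\,|\beta|^2$. Hence
$|\alpha|^2\ge1+|\beta|^2$ for ${\rm Im}\,k\ge0$. For real $k$, the second
solution is obtained by conjugating and exchanging the two components, so
the evolution matrix has norm $|\alpha|+|\beta|\le2|\alpha|$. Using
Eq.~(\ref{E}) we conclude that
\begin{equation}\label{point}
\PT(k,\tau_2)\le E(\eta_*)\le
\frac{16k^2(1+2N_k)}{\pi^2c_{\min}z_*^2}\,|\alpha(k,\eta_*)|^2 .
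\end{equation}

It remains to bound the average of $|\alpha|$. For this we use a form of
the standard logarithmic estimate for the Zakharov-Shabat system \cite{FT},
and we include the short proof. The function $\ln|\alpha|$ is harmonic and
non-negative in the upper half of the $k$-plane, and it is continuous and
even on the real axis. Such a function is at least as large as the Poisson
integral of its boundary values. The weight in Eq.~(\ref{avg}) is the
Poisson kernel, so $\langle|\alpha|\rangle_q\le|\alpha(iq)|$. At $k=iq$ the
system (\ref{ab}) is real, $\alpha\ge1$, and $y=\beta/\alpha\in(-1,1)$
satisfies
\begin{equation}
y_\eta=-2qy+g(1-y^2)\, ,\qquad(\ln\alpha)_\eta=gy\, .
\end{equation}
We multiply the first equation by $y/(1-y^2)$ and we integrate from
$\eta_1$ to $\eta_*$,
\begin{equation}
\ln\alpha=\int gy\,d\eta=-\frac12\ln(1-y_*^2)
+2q\int\frac{y^2\,d\eta}{1-y^2}\ge2q\int y^2d\eta\, .
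\end{equation}
The Cauchy-Schwarz inequality gives
$(\ln\alpha)^2\le\int g^2d\eta\int y^2d\eta$. Together with
Eq.~(\ref{g2}), these two inequalities imply
\begin{equation}
\ln\alpha(iq,\eta_*)\le\frac1{2q}\int_{\eta_1}^{\eta_*}g^2d\eta\le p\, .
\end{equation}
We now take the average of Eq.~(\ref{point}) and we insert
$\langle|\alpha|^2\rangle_q\le\mathrm{e}^{2p}$, $z_*=z_1(q/k_1)^p$ and
$2p=2-n$. The result is Eq.~(\ref{main}), and the proof is complete.

For $c_T=1$, Eq.~(\ref{nu}) gives $n=1-(1+\sigma_0)^{-1/2}$. The sum rule
implies $c_-\le1\le c_+$, and Eq.~(\ref{sigma}) becomes
$\sigma\le\frac34(1-c_+^{-2})(c_-^{-2}-1)$. This expression grows when the
interval $[c_-,c_+]$ is enlarged, so we may use for $c_\pm$ the extreme
speeds over the whole evolution. We thus obtain Eq.~(\ref{intro}). If no
mode is superluminal, then $c_T=c_+=1$ by section III, and the bound holds
with $n=0$.

\section{Models Which Saturate the Bound}

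Let us now show that the exponent cannot be lowered. We fix any positive
constants $c_T$, $c_-$, $c_+$ with $c_-^2<c_F^2<c_+^2$, which is the
interior of the region allowed by the sum rule. Let $\sigma_0$ be the
right-hand side of Eq.~(\ref{sigma}), and let $\rho$ and $\nu$ be given by
Eq.~(\ref{nu}). \emph{We shall construct a model with one scalar field and
with $f$ quadratic in $R$, which has an exact stable solution with these
three speeds and with $n_T=\nu$.}

In the Euclidean plane, consider $\mathsf{C}={\rm diag}(c_+^2,c_-^2)$ and a
unit vector $\bm e_0$ with $\bm e_0\cdot\mathsf{C}\bm e_0=c_F^2$. Both
components of $\bm e_0$ are nonzero, and
$\bm e_0\cdot(\mathsf{C}-2+\mathsf{C}^{-1})\bm e_0=4\sigma_0/3>0$. For
$\bm u_0=\lambda(1-\mathsf{C}^{-1})\bm e_0$ we have
\begin{equation}\label{target}
\bm e_0\cdot(\mathsf{C}-1)\bm u_0=\frac{4\sigma_0\lambda}{3}\, ,\qquad
\bm u_0\cdot\mathsf{C}\bm u_0=\frac{4\sigma_0\lambda^2}{3}\, ,\qquad
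\bm e_0\cdot\bm u_0=\frac\lambda3\,(1-c_T^2-4\sigma_0)\, .
\end{equation}
We choose the background so that Eqs.~(\ref{hatK}) and (\ref{hatD})
reproduce these products. For $\tau<0$ and $p=1-\nu/2$, we take
\begin{equation}\label{bg}
z\propto(-\tau)^{-p},\qquad\theta=\frac{\Hc}{\rho}\, ,\qquad
\lambda=\frac{\sqrt3\,c_T^2\,\theta}{2\rho+1+c_T^2}\, ,\qquad
aH=\theta\left[1+\frac{c_T^2(4\sigma_0+c_T^2-1)}{3(2\rho+1+c_T^2)}\right].
\end{equation}
The square bracket is positive, because $c_T^2(1-c_T^2)\le1/4$, so the
Universe expands. These relations determine $a$, $Q_t=z^2/a^2$ and
$\Theta=Q_t\theta/a$ up to normalization.

Since $4\rho^2-(1+c_T^2)^2=4\sigma_0c_T^2$, the first product in
Eq.~(\ref{target}) equals $(\De-\Ke)(\hat{\bm e},\hat{\bm u})$. Since
$\Hc=\rho\theta$ and $\theta'=\Hc\theta/p$, the identity (\ref{square})
shows that Eq.~(\ref{riccati}) is saturated with $\sigma=\sigma_0$, so the
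second product equals $\De(\hat{\bm u},\hat{\bm u})$. The choice of $aH$
makes the third product equal to $\Ke(\hat{\bm e},\hat{\bm u})$. Finally we
require
\begin{equation}\label{Atarget}
\frac{a^2\mathcal{A}}{2Q_t}=|\bm u_0|^2-(\bm e_0\cdot\bm u_0)^2>0\, ,
\end{equation}
where the inequality holds because $\bm u_0$ is not parallel to $\bm e_0$.
The matrices of $\Ke$ and $\De$ in the basis $(\hat{\bm e},\hat{\bm u})$
then coincide with those of the identity and of $\mathsf{C}$ in the basis
$(\bm e_0,\bm u_0)$. Both are therefore positive definite, and the scalar
speeds are $c_\pm$.

It remains to find an action which has this solution. We take $\phi=t$ on
the background, so that $X=1/2$, and
\begin{equation}
\mathcal{L}=\frac12FR+P(F,\phi,X)
-\xi_2(\phi)G^{\mu\nu}\nabla_\mu\phi\nabla_\nu\phi
-\xi_3(\phi)(\nabla\phi)^2\Box\phi\, .
\end{equation}
According to Table~\ref{tab}, the required $Q_t$, $c_T$ and $\Theta$ are
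obtained for $F=\bar F$, where
\begin{equation}
\bar F=\frac{1+c_T^2}{2}\,Q_t\, ,\qquad\xi_2=\frac{1-c_T^2}{2}\,Q_t\, ,\qquad
\xi_3=\Theta-HQ_t-\frac12\dot{\bar F}-2H\xi_2\, ,
\end{equation}
and all functions of $t$ are regarded as functions of $\phi$. With
$Y=X-1/2$ and a constant $\Lambda>0$, we choose
\begin{equation}
P=P_0(\phi)+P_1(\phi)Y+P_2(\phi)Y^2
+P_3(\phi)\left[F-\bar F(\phi)\right]-\Lambda\left[F-\bar F(\phi)\right]^2 .
\end{equation}
On the background, $P$ contributes $P_0$ to the pressure and $P_1-P_0$ to
the energy density. The two gravitational equations are therefore solved by
a unique choice of $P_0$ and $P_1$. The equation for $F$ is solved by
taking $P_3$ equal to the background value of $-R/2$, and the equation for
$\phi$ then follows from the Bianchi identity, since $\dot\phi\neq0$. The
function $P_2$ does not appear in these equations and it contributes $2P_2$
to $\mathcal{A}$, so it can be chosen to satisfy Eq.~(\ref{Atarget}).
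Eliminating $F$, we recover an action of the form (\ref{action}) with
$f_{RR}=1/(4\Lambda)>0$. For $c_T=1$ only the Galileon correction is
present.

The tensor modes in the Bunch-Davies state are Hankel functions of order
$p+1/2$, and for $\tau\to0$ their spectrum is exactly
$\PT\propto k^{2-2p}=k^{\nu}$. The assumptions (\ref{hyp}) hold on every
interval $[\tau_1,\tau_2]$ with $\tau_2<0$, and $\theta_2/\theta_1$ becomes
arbitrarily large as $\tau_2\to0$. Hence Eq.~(\ref{main}) fails for these
speeds with any smaller exponent, whatever the constant prefactor.

\section{Implications for the Energy Spectrum of Primordial Gravitational Waves}

The present energy spectrum $\Omega_{GW}$ is the product of the primordial
spectrum, of the transfer function and of the factor which accounts for the
later running of the Planck mass \cite{Review}. The average (\ref{avg}) of
a product is the product of the averages, so for any given post-inflationary
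evolution Eq.~(\ref{main}) is also a bound on $\langle\Omega_{GW}\rangle_q$.

For GW170817-compatible models the bound takes the form
\begin{equation}\label{lum}
\langle\PT\rangle_q\le8\left[\mathrm{e}(1+\sigma_0)\right]^{2-n}
\langle1+2N_k\rangle_q\,\mathcal{P}_1\left(\frac q{\theta_1}\right)^n,
\qquad\mathcal{P}_1=\frac{2\theta_1^2}{\pi^2z_1^2}\, .
\end{equation}
If the CMB scales leave the horizon at $\tau_1$ during a slow-roll phase,
then $\theta_1\simeq aH$ and $\mathcal{P}_1\simeq2H^2/(\pi^2Q_t)$ is the
tensor amplitude on these scales. Some values of the exponent are given in
Table~\ref{tab2}.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$c_-$&$c_+$&$\sigma_0$&$n_T^{\rm max}$\\ \hline
any&$1$&$0$&$0$\\ \hline
$0.99$&$1.01$&$3.0\times10^{-4}$&$1.5\times10^{-4}$\\ \hline
$0.9$&$1.1$&$0.031$&$0.015$\\ \hline
$0.5$&$2$&$1.69$&$0.39$\\ \hline
\end{tabular}
\caption{The maximal sustained tensor tilt (\ref{intro}) for $c_T=1$.}
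\label{tab2}
\end{table}

For instance, suppose that the scalar speeds stay within $10\%$ of the
speed of light and that $\langle1+2N_k\rangle_q\simeq1$. At
$q=10^9\theta_1$, Eq.~(\ref{lum}) then allows an enhancement of less than
$10^2$ over $\mathcal{P}_1$. A tilt $n_T=0.8$, the smallest value compared
with the pulsar timing data in Ref.~\cite{TK}, corresponds to more than
$10^7$ over the same range. To sustain it one needs $\sigma_0\ge24$, and
hence both a superluminal mode and a mode with $c_-<0.18$. A tilt
$n_T\ge1$ exceeds the exponent for all values of the speeds, so it can
occur only as a transient, with an excess growth limited by the prefactor
in Eq.~(\ref{lum}).

\section{Conclusions}

In this work we analyzed string corrected $f(R,\phi,X)$ gravity with all of
its scalar modes taken into account. The scalar speeds obey the sum rule
(\ref{sumrule}), and for one scalar field they are given by
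Eq.~(\ref{cpm}). The same algebra yields the constraint (\ref{riccati}) on
the background, from which we derived the bound (\ref{main}) on the tensor
spectrum. Its exponent is attained for every set of constant speeds in the
interior of the allowed region. The requirement of subluminal propagation
adopted in Ref.~\cite{Review}, when it is applied to the true modes,
excludes a sustained blue tilt in these theories. The scalaron is essential
for this conclusion, since without it a stable blue tilt is possible with
subluminal modes \cite{KYY}.

The results have a definite scope. The speeds refer to wavelengths shorter
than both the Hubble radius and the Compton wavelength of the scalaron.
This includes the subhorizon modes of $R^2$ driven inflation, but a
scalaron heavier than the cutoff of the theory should not be counted. A
superluminal speed is not by itself an inconsistency, particularly when it
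is too small to be resolved within the effective theory \cite{dRT}, and the
bound (\ref{main}) does not depend on the view that one takes on this
point. The bound concerns the average of the linear spectrum, so it does
not exclude narrow peaks or gravitational waves sourced at second order,
and we have not optimized its prefactor. It also does not cover the
Chern-Simons term, which changes the tensor equation. Finally, we have not
calculated the scalar spectrum, which depends also on the mass and mixing
terms. It remains open whether the models of section V can be completed
with a graceful exit and a scalar spectrum compatible with the Planck data.

\end{document}
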